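\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liet}{\mathfrak t}
\newcommand{\lieb}{\mathfrak b}
\newcommand{\lien}{\mathfrak n}
\newcommand{\liep}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
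\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Very stable parabolic $G$-Higgs bundles and the Weyl alcove]
{Very stable parabolic $G$-Higgs bundles\\ and the standard Weyl alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected semisimple complex group. We give a short proof of Gonz\'alez's theorem that a smooth $\C^\times$-fixed strongly parabolic $G$-Higgs bundle of Borel type is very stable exactly when its twisted multiplicity divisor is reduced. The divisor assigns a point of the real Cartan subalgebra to each point of the curve, and it is reduced when all these points lie in the closed standard alcove. If one of them lies outside, the last wall crossed on the way to it yields a nilpotent curve in the upward flow. If none does, a dimension count shows that an explicit family with a single nilpotent member fills the upward flow. The proof is uniform in $G$ and includes the case without punctures.
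\end{abstract}

\maketitle

\section{Introduction}

Parabolic Higgs bundles come from Simpson's non-abelian Hodge theory \cite{Sim} for a smooth projective complex curve $C$ with a divisor of punctures $D$. For a connected semisimple complex group $G$ and weights $\alpha$ in the interior of the standard Weyl alcove, the strongly parabolic $G$-Higgs bundles $(E,\varphi,Q)$ have a moduli space $\cM=\cM_{sp}(G,\alpha)$. It carries a Hitchin map $h:\cM\to\cA$ and an action of $\C^\times$ which scales $\varphi$. Each smooth fixed point $\cE$ determines a Lagrangian subvariety, its \textbf{upward flow}
$$W^+_\cE:=\Big\{\cE'\in\cM:\lim_{\lambda\to0}\lambda\cdot\cE'=\cE\Big\}.$$
One calls $\cE$ \textbf{very stable} if $W^+_\cE\cap h^{-1}(0)=\{\cE\}$, and \textbf{wobbly} otherwise.

This notion goes back to Drinfeld and Laumon \cite{Lau} in the case $\varphi=0$. Hausel and Hitchin \cite{HH} defined it in general, with a view to mirror symmetry, and showed that it is equivalent to $W^+_\cE$ being closed. They also classified the very stable fixed points with generically regular Higgs field for $\mathrm{GL}_n(\C)$ and $D=0$. Such fixed points are said to be of \textbf{Borel type}. Gonz\'alez extended the classification to every semisimple $G$, first without punctures \cite{Gon25} and then with punctures \cite{Gon26}. The introduction of \cite{Gon26} surveys further work, including that of Pe\'on-Nieto and of Henke on parabolic vector bundles.

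The classification uses the \textbf{twisted multiplicity divisor} $w(\cE)$, which records the zeros of $\varphi$ and the position of $Q$ by elements of the extended affine Weyl group. It is \textbf{reduced} if its coefficients are minimal for the Bruhat order (Definition \ref{reduced}). Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 4.14]{Gon26}.

\begin{theorem*}[Theorem \ref{main}]
A smooth fixed point $\cE\in\cM_{sp}(G,\alpha)$ of Borel type is very stable if and only if $w(\cE)$ is reduced.
\end{theorem*}

In \cite{Gon26}, wobbliness is obtained from two kinds of curves in affine Springer fibres. One kind requires an analysis of root strings and reduced words, with a separate check in type $G_2$, and the other rests on an existence result for coroots from \cite{Gon25}. Very stability is obtained from a local description of all points of the upward flow, an induction on the support of $w(\cE)$ and a reduction to the adjoint group. In both directions, the points outside $D$ are handled by the proof in \cite{Gon25}.

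We need none of these steps. We replace the coefficient of $w(\cE)$ at $c$ by a point $x_c$ of the real Cartan subalgebra. The divisor is reduced precisely when every $x_c$ lies in the closure of the standard alcove $\Sigma$, and each implication then follows from one observation.
\begin{itemize}
\item If $x_c\notin\overline\Sigma$, follow a segment from $\Sigma$ to $x_c$. Regluing $\cE$ by the root subgroup of the last wall crossed gives a nilpotent curve in $W^+_\cE$.
\item If every $x_c$ is in $\overline\Sigma$, regluing the Higgs fields of the Hitchin section by constant unipotent elements gives a family in $W^+_\cE$ with one nilpotent member. Counting equations shows that it is all of $W^+_\cE$.
\end{itemize}
Besides textbook material, the only inputs are Kostant's results on the regular nilpotent element and the foundational properties of $\cM$, all stated in Section \ref{sechiggs}. No result of \cite{Gon25,Gon26} is used.

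Several ideas are borrowed. Hecke transformations of the Hitchin section \cite{Hit}, and Hecke curves in the nilpotent cone, were brought to this problem in \cite{HH}. Curves given by root subgroups appear in \cite{Gon25,Gon26}, and Proposition \ref{flow} below is a variant of \cite[Proposition 4.3]{Gon26}. Dimensions are compared in \cite[Example 4.7]{Gon26} in the case where the upward flow is a section of $h$. The variety $Y$ of Proposition \ref{verystable} is modelled on the Hecke correspondence of \cite[Section 3.2]{Hau} and the zero schemes of \cite{HR}. Describing lattices by the values of affine roots at a point is standard in Bruhat--Tits theory (see \cite{MP}), and lines attached to walls are familiar in affine Springer fibres (see \cite{KL}). What we add is the choice of the wall, and the use of a dimension count for every reduced divisor.

Section \ref{sechiggs} fixes notation and introduces the points $x_c$. Section \ref{sechecke} describes the regluing construction, and Section \ref{sectheorem} applies it twice to prove the theorem.

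\section{Strongly parabolic \texorpdfstring{$G$}{G}-Higgs bundles and their fixed points}\label{sechiggs}

\subsection{Lie-theoretic notation}
Let $T\subseteq B\subseteq G$ be a maximal torus and a Borel subgroup, with Lie algebras $\liet\subseteq\lieb\subseteq\lieg$ and Weyl group $W$. Write $\lien=[\lieb,\lieb]$, and let $N^-$ be the unipotent radical of the opposite Borel subgroup. The roots, positive roots and simple roots are $\Delta\supseteq\Delta^+\supseteq\{\beta_1,\dots,\beta_r\}$. Thus $\lieg=\bigoplus_{\gamma\in\Delta\cup\{0\}}\lieg_\gamma$ with $\lieg_0=\liet$. We also grade $\lieg=\bigoplus_{k\in\Z}\lieg_k$ by height. The torus $T_{\ad}=T/Z(G)$ acts on $G$ by conjugation, and $\xi_\lambda\in T_{\ad}$ denotes the element which acts on $\lieg_k$ by $\lambda^k$.

Let $\liet_\R$ be the real span of the coweight lattice $P^\vee$. A \textbf{wall} is a hyperplane $\{\beta=m\}\subseteq\liet_\R$ with $\beta\in\Delta^+$ and $m\in\Z$. The \textbf{alcoves} are the components of the complement of the walls, and the standard one is
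$$\Sigma:=\{x\in\liet_\R:0<\beta(x)<1\text{ for all }\beta\in\Delta^+\}.$$
The \textbf{extended affine Weyl group} $\widetilde W=P^\vee\rtimes W$ permutes the alcoves. As in \cite{Gon26}, a coweight $\nu$ acts by $x\mapsto x-\nu$. The length of $w\in\widetilde W$ is the number of walls between $\Sigma$ and $w\Sigma$ \cite{IM}. A dominant coweight $\mu$ is \textbf{minuscule} if $\beta(\mu)\in\{0,1\}$ for all $\beta\in\Delta^+$, so that $\mu=0$ is included.

Choose generators $X_j\in\lieg_{\beta_j}$ and put $e:=\sum_jX_j$. We use two classical results of Kostant \cite{Kos59}, \cite[Theorem 7]{Kos63}.
\begin{itemize}
\item[(K1)] The centraliser of $e$ in $\lieg$ lies in $\lien$, and $\lieb$ is the only Borel subalgebra containing $e$.
\item[(K2)] There are homogeneous generators $p_1,\dots,p_r$ of $\C[\lieg]^G$, of degrees $d_i$, and elements $f_i\in\lieg_{1-d_i}$, such that $p_i(e+\sum_jt_jf_j)=t_i$ for all $t\in\C^r$.
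\end{itemize}
Recall also that $\sum_i(d_i-1)=\dim G/B$ and $\sum_i(2d_i-1)=\dim G$.

\subsection{The moduli space and its upward flows}
Let $C$ have genus $g$, let $D$ consist of $s\ge0$ distinct points, and assume that $L:=K_C(D)$ has positive degree. Fix a weight $\alpha_c\in\Sigma$ for each $c\in D$. Varieties are reduced, but may be reducible.

Let $E$ be a principal $G$-bundle on $C$ with a point $Q_c\in E|_c/B$ for each $c\in D$. Each $Q_c$ singles out a Borel subalgebra of $E(\lieg)|_c$. We write $PE(\lieg)$ for the sheaf of sections of $E(\lieg)$ whose values along $D$ lie in these subalgebras, and $SPE(\lieg)$ for those whose values lie in their nilradicals. A \textbf{strongly parabolic $G$-Higgs bundle} is a triple $(E,\varphi,Q)$ with $\varphi\in H^0(SPE(\lieg)\otimes L)$. The $\alpha$-polystable ones form the moduli space $\cM$, and the \textbf{Hitchin map} is
$$h:\cM\to\cA:=\bigoplus_{i=1}^rH^0(C,L^{d_i}(-D)),\qquad(E,\varphi,Q)\mapsto(p_i(\varphi))_i.$$
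The fibre $h^{-1}(0)$ does not depend on the choice of the generators $p_i$.

We take for granted the same foundations as \cite{Gon26}, and use only the following ones. See \cite{BGM,KSZ} for the moduli space, \cite{BR,Yok} for the deformation theory, and \cite{BB}, \cite[Propositions 2.1 and 2.10]{HH} for (M3).
\begin{itemize}
\item[(M1)] Stability is open in algebraic families and is preserved by scaling the Higgs field. A family of stable objects induces a morphism to $\cM$.
\item[(M2)] At a smooth point, which as in \cite{Gon26} is understood to be stable, the tangent space of $\cM$ is the space of first-order deformations. Its dimension is $2(g-1)\dim G+2s\dim G/B$.
\item[(M3)] If $\cE$ is a smooth fixed point, then $W^+_\cE$ is a locally closed Lagrangian subvariety. It is $\C^\times$-equivariantly isomorphic to the sum of the positive weight spaces of $T_\cE\cM$.
\end{itemize}
Riemann--Roch, (M2) and (M3) give
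\begin{equation}\label{dimension}
\dim\cA\ge\sum_{i=1}^r\big((2d_i-1)(g-1)+(d_i-1)s\big)=\dim W^+_\cE.
\end{equation}

\subsection{Fixed points of Borel type}
The two definitions below are those of \cite{Gon26}.

\begin{definition}
A fixed point $\cE=(E,\varphi,Q)$ is of \textbf{Borel type} if $E$ has a reduction $E_T$ to $T$ such that
\begin{itemize}
\item $\varphi=\sum_j\varphi_j$ for nonzero sections $\varphi_j\in H^0(E_T(\lieg_{\beta_j})\otimes L)$;
\item for each $c\in D$ there is $u_c\in W$ with $Q_c=E_T|_c\cdot u_cB$.
\end{itemize}
\end{definition}

From now on $\cE$ is a smooth fixed point of Borel type. For $c\in C$, let $\mu_c$ be the dominant coweight with $\beta_j(\mu_c)=\ord_c\varphi_j$ for all $j$. For $c\notin D$, put $u_c:=1$ and $\alpha_c:=0$.

\begin{definition}\label{reduced}
The \textbf{twisted multiplicity divisor} is $w(\cE):=\sum_cw_c\cdot c$, where $w_c:=(-\mu_c)\cdot u_c\in\widetilde W$. It is \textbf{reduced} if $w_c$ is Bruhat-minimal in $\widetilde W$ for $c\in D$, and in $W\backslash\widetilde W/W$ for $c\notin D$. In other words, $w_c$ has length zero for $c\in D$, and $\mu_c$ is minuscule for $c\notin D$.
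\end{definition}

We shall work instead with the points
$$x_c:=w_c(\alpha_c)=\mu_c+u_c(\alpha_c)\in\liet_\R.$$
If $c\in D$, then $x_c$ belongs to the alcove $w_c\Sigma$, so it lies on no wall.

\begin{lemma}\label{alcove}
The divisor $w(\cE)$ is reduced if and only if $x_c\in\overline\Sigma$ for all $c\in C$.
\end{lemma}

\begin{proof}
For $c\in D$, we have $x_c\in\overline\Sigma$ if and only if $w_c\Sigma=\Sigma$, which means that $w_c$ has length zero. For $c\notin D$, we have $x_c=\mu_c$, and the coweights in $\overline\Sigma$ are the minuscule ones.
\end{proof}

\section{Hecke transformations inside the upward flow}\label{sechecke}

\subsection{Local expressions}
Let $S\subseteq C$ consist of $D$ and the zeros of the $\varphi_j$, and put $C^\circ:=C\setminus S$. Note that $x_c=0$ for $c\notin S$. Over $C^\circ$, the sections $\varphi_j$ identify each $E_T(\lieg_{\beta_j})$ with $L^{-1}$. As the simple roots are a basis of characters of $T_{\ad}$, we obtain an identification
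$$E(\lieg)\otimes L\simeq\bigoplus_{k\in\Z}\lieg_k\otimes L^{1-k}\qquad\text{over }C^\circ,$$
under which $\varphi$ becomes $e$. Each $a\in\cA$ therefore defines a Higgs field
$$\varphi^a:=e+\sum_{i=1}^ra_if_i$$
on $E|_{C^\circ}$. We have $\varphi^0=\varphi$, and $p_i(\varphi^a)=a_i$ by (K2).

For each $c\in S$, choose a Zariski neighbourhood $V_c$ with $V_c\cap S=\{c\}$, trivialisations of $E_T$ and $L$ over it, and a function $z$ on $V_c$ whose only zero is a simple zero at $c$. Put $V_c^*:=V_c\setminus\{c\}$. The local expression of $\varphi$ is $\Ad_{\tau_c}e$ for a unique morphism $\tau_c:V_c^*\to T_{\ad}$, and $\ord_c\gamma(\tau_c)=\gamma(\mu_c)$ for every root $\gamma$.

The \textbf{normalised expression} of a section of $E(\lieg)$ or $E(\lieg)\otimes L$ over $V_c^*$ is the result of applying $\Ad_{\tau_c}^{-1}$ to its local expression. For $\varphi^a$ it is
$$\varphi^a_c:=e+\sum_ia_if_i,$$
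with the $a_i$ now read as functions. This map is regular on all of $V_c$.

Consider the affine functions $b=\gamma+m$ on $\liet_\R$, where $\gamma\in\Delta\cup\{0\}$ and $m\in\Z$. We say that $b$ \textbf{occurs} in a morphism $X:V_c^*\to\lieg$ if the Laurent series of $X$ has a nonzero component in $z^m\lieg_\gamma$. Let $\Lambda_c$ be the space of those $X$ such that every $b$ occurring in $X$ satisfies
$$b(x_c)\ge0\quad\text{if }c\notin D,\qquad\qquad b(x_c)>0\quad\text{if }c\in D.$$

\begin{lemma}\label{lattice}
Let $c\in S$, and let $X$ be the normalised expression of a section over $V_c^*$.
\begin{enumerate}
\item A section of $E(\lieg)$ extends over $c$ to a section of $PE(\lieg)$ if and only if $b(x_c)\ge0$ for every $b$ occurring in $X$.
\item A section of $E(\lieg)\otimes L$ extends over $c$ to a section of $SPE(\lieg)\otimes L$ if and only if $X\in\Lambda_c$.
\end{enumerate}
In particular, $e\in\Lambda_c$ and $x_c$ is dominant.
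\end{lemma}

\begin{proof}
All the conditions can be tested on one $\lieg_\gamma$ at a time. Suppose that the $\lieg_\gamma$-component of $X$ has order $m$, and put $b=\gamma+m$. The same component of the local expression has order $m'=m+\gamma(\mu_c)$, and
$$b(x_c)=m'+(u_c^{-1}\gamma)(\alpha_c).$$
If $c\notin D$, the last term vanishes and both claims follow. If $c\in D$, it lies in $(-1,1)$ and has the sign of $u_c^{-1}\gamma$. So $b(x_c)\ge0$ holds exactly when $m'>0$, or $m'=0$ and $\lieg_\gamma\subseteq\Ad_{u_c}\lieb$. The same is true of $b(x_c)>0$ with $\lien$ in place of $\lieb$. These are the conditions defining $PE(\lieg)$ and $SPE(\lieg)$. The last assertion is (2) applied to $\varphi$.
\end{proof}

\subsection{Regluing and the \texorpdfstring{$\C^\times$}{C*}-action}

\begin{definition}
A pair $(a,n)$, formed by $a\in\cA$ and morphisms $n_c:V_c^*\to N^-$ for $c\in S$, is \textbf{admissible} if $\Ad_{n_c}\varphi^a_c\in\Lambda_c$ for every $c\in S$.
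\end{definition}

Given such a pair, glue $E|_{C^\circ}$ to the trivial bundles $V_c\times G$, using over $V_c^*$ the chosen trivialisation followed by left multiplication by $\tau_cn_c\tau_c^{-1}$. Give the new bundle the parabolic structure $u_cB$ at each $c\in D$. The new local expression of $\varphi^a$ is $\Ad_{\tau_c}\Ad_{n_c}\varphi^a_c$, so by Lemma \ref{lattice} it extends to a strongly parabolic Higgs field. We denote the resulting triple by $\cE(a,n)$. Clearly $\cE(0,1)=\cE$, and admissible pairs which depend algebraically on a point of a variety give an algebraic family.

Let $\C^\times$ act on pairs by
\begin{equation}\label{action}
\lambda\cdot(a,n):=\big((\lambda^{d_i}a_i)_i,\ (\xi_\lambda^{-1}n_c\,\xi_\lambda)_c\big).
\end{equation}
If $N^-$ is identified with $\bigoplus_{k<0}\lieg_k$ by the exponential map, this action is linear and its weights are positive. Since $e\in\lieg_1$ and $f_i\in\lieg_{1-d_i}$, we have
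\begin{equation}\label{scaling}
\varphi^{\lambda\cdot a}=\lambda\Ad_{\xi_\lambda^{-1}}\varphi^a.
\end{equation}
Each $\Lambda_c$ is a $T$-invariant vector space, so the action preserves admissibility.

\begin{proposition}\label{flow}
If $(a,n)$ is admissible, then $\cE(a,n)$ is stable and lies in $W^+_\cE\cap h^{-1}(a)$. Moreover, $\lambda\cdot\cE(a,n)\simeq\cE(\lambda\cdot(a,n))$ for all $\lambda\in\C^\times$.
\end{proposition}

\begin{proof}
Lift $\xi_\lambda^{-1}$ to $t\in T$. As $T$ is abelian, $t$ acts on $E_T$, and hence on $E|_{C^\circ}$. It also acts on each $V_c\times G$ by left multiplication, fixing $u_cB$. These automorphisms conjugate the gluing maps by $t$, and by \eqref{scaling} they carry $\lambda\varphi^a$ to $\varphi^{\lambda\cdot a}$. This proves the second statement.

Since the weights of \eqref{action} are positive, the family $\cE(\lambda\cdot(a,n))$ extends to $\lambda=0$, where its fibre is $\cE$. By (M1), $\cE(a,n)$ is stable and $\lambda\cdot\cE(a,n)$ tends to $\cE$. Finally, $h(\cE(a,n))=a$ because $p_i(\varphi^a)=a_i$.
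\end{proof}

\section{Very stable and wobbly points of Borel type}\label{sectheorem}

\subsection{A nilpotent curve from the last wall}

\begin{lemma}\label{wall}
Let $x\in\liet_\R\setminus\overline\Sigma$ be dominant. There is an affine function $b=m-\beta$, with $\beta\in\Delta^+$ and $m\in\Z$, such that $b(x)<0$ and
$$(\beta_j+kb)(x)\ge0\qquad\text{whenever }k\in\Z_{\ge0}\text{ and }\beta_j-k\beta\in\Delta\cup\{0\}.$$
If $x$ lies on no wall, the latter inequalities are strict.
\end{lemma}

\begin{proof}
Pick $x'\in\Sigma$. The open segment from $x'$ to $x$ meets the walls in a finite set, which is not empty because $x\notin\overline\Sigma$. Let $y$ be the point of this set closest to $x$, let $\{\beta=m\}$ be a wall through $y$ with $\beta\in\Delta^+$, and put $b:=m-\beta$.

Every positive root is positive at $x'$ and non-negative at $x$, hence positive at $y$. In particular $m\ge1$. Thus $b(x')>0$ and $b(y)=0$, which gives $b(x)<0$.

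Next, $(\beta_j+kb)(y)=\beta_j(y)>0$. If $\beta_j-k\beta\in\Delta\cup\{0\}$, then either $\beta_j+kb$ is constant or its zero set is a wall. By the choice of $y$, it has no zero strictly between $y$ and $x$. So it is non-negative at $x$, and it can vanish there only if $x$ lies on a wall.
\end{proof}

\begin{proposition}\label{wobbly}
If $x_c\notin\overline\Sigma$ for some $c\in C$, then $\cE$ is wobbly.
\end{proposition}

\begin{proof}
Such a point $c$ belongs to $S$. Take $b=m-\beta$ from Lemma \ref{wall} applied to $x_c$, and choose a nonzero $X\in z^m\lieg_{-\beta}$. For $t\in\C$, let $n^t$ equal $\exp(tX)$ at $c$ and $1$ at the other points of $S$. Only functions of the form $\beta_j+kb$ occur in
$$\Ad_{\exp(tX)}e=\sum_{k\ge0}\frac{t^k}{k!}(\ad X)^ke.$$
Recall that $x_c$ lies on no wall if $c\in D$. Hence Lemma \ref{wall} shows that $(0,n^t)$ is admissible. By Proposition \ref{flow}, $t\mapsto\cE(0,n^t)$ is a morphism from $\C$ to $W^+_\cE\cap h^{-1}(0)$. It remains to see that it is not constant.

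If it were, then by (M2) the family over $\C[t]/(t^2)$ would be isomorphic to the trivial deformation of $\cE$. Over $C^\circ$, an isomorphism from the trivial deformation has the form $1+tX'$, where $X'$ is a section of $E(\lieg)$ commuting with $\varphi$. Over $V_c$ it has the form $1+tX''$, where $X''$ is a section of $PE(\lieg)$. In normalised expressions, compatibility with the gluing reads
$$X''=X+X'.$$
By (K1), $X'$ takes values in $\lien$. Therefore $b$ occurs in $X''$. As $b(x_c)<0$, this contradicts Lemma \ref{lattice}(1).
\end{proof}

\subsection{Filling the upward flow}

\begin{proposition}\label{verystable}
If $x_c\in\overline\Sigma$ for all $c\in C$, then $\cE$ is very stable.
\end{proposition}

\begin{proof}
For $c\in S\setminus D$, let $P_c\supseteq B$ be the parabolic subgroup with Lie algebra $\liep_c:=\bigoplus_{\gamma(x_c)\ge0}\lieg_\gamma$, and let $U_c\subseteq N^-$ be the unipotent radical of its opposite. Define
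$$Y:=\Big\{(a,n)\in\cA\times\prod_{c\in S\setminus D}U_c\ :\ \Ad_{n_c}\big(\varphi^a_c(c)\big)\in\liep_c\text{ for all }c\in S\setminus D\Big\}.$$
We view the $n_c$ as constant maps, and put $n_c:=1$ for $c\in D$. By \eqref{scaling}, $Y$ is invariant under \eqref{action}. So it is a closed invariant subvariety of a vector space with positive weights. It contains the origin $o=(0,1)$, and each $c$ imposes $\dim\lieg/\liep_c=\dim U_c$ equations. Hence
\begin{equation}\label{count}
\dim Y\ge\dim\cA.
\end{equation}

\emph{Every point of $Y$ is admissible.} For every root $\gamma$ we have $|\gamma(x_c)|\le1$, with strict inequality if $c\in D$. So the terms of positive order in the regular map $\Ad_{n_c}\varphi^a_c$ meet the condition defining $\Lambda_c$. The constant term does too. Indeed, it lies in $\liep_c$ if $c\notin D$, and it equals $e$ if $c\in D$, since the $a_i$ vanish along $D$. Proposition \ref{flow} now gives an equivariant morphism
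$$\Theta:Y\to W^+_\cE,\qquad\Theta(a,n):=\cE(a,n),\qquad h(\Theta(a,n))=a.$$

\emph{The only point of $Y$ with $a=0$ is $o$.} Suppose that $\Ad_{n_c}e\in\liep_c$. This element lies in a Borel subalgebra of $\liep_c$, that is, in $\Ad_p\lieb$ for some $p\in P_c$. By (K1), $n_c^{-1}p\in B$. Thus $n_c\in P_c\cap U_c=\{1\}$.

\emph{The morphism $\Theta$ is surjective.} By the previous step, $\Theta^{-1}(\cE)=\{o\}$. So $\C[Y]/\mathfrak m\C[Y]$ is finite-dimensional, where $\mathfrak m\subseteq\C[W^+_\cE]$ is the ideal of $\cE$. Both coordinate rings are positively graded, the latter by (M3). The graded Nakayama lemma then shows that $\Theta$ is finite. Its image is therefore closed and has dimension $\dim Y$, which is at least $\dim W^+_\cE$ by \eqref{count} and \eqref{dimension}. As $W^+_\cE$ is an affine space, the image is all of it.

The last two steps give $W^+_\cE\cap h^{-1}(0)=\{\Theta(o)\}=\{\cE\}$.
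\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
A smooth fixed point $\cE\in\cM_{sp}(G,\alpha)$ of Borel type is very stable if and only if $w(\cE)$ is reduced.
\end{theorem}

\begin{proof}
By Propositions \ref{wobbly} and \ref{verystable}, $\cE$ is very stable if and only if every $x_c$ lies in $\overline\Sigma$. By Lemma \ref{alcove}, this holds if and only if $w(\cE)$ is reduced.
\end{proof}

\begin{remark}
The case $D=0$ is the main theorem of \cite{Gon25}. If instead $w(\cE)$ is reduced and supported on $D$, then $Y=\cA$, so $\Theta$ is a section of $h$ with image $W^+_\cE$. This recovers the sections whose mirror line bundles are studied in \cite[Section 5]{Gon26}.
\end{remark}

\begin{example}
Let $\lieg=\mathfrak{sl}_2(\C)$, with standard basis $e,H,f$, and identify $\liet_\R$ with $\R$ by the positive root. The walls are the integers, $\Sigma=(0,1)$, and
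$$\Ad_{\exp(vf)}(e+af)=e-vH+(a-v^2)f.$$
Suppose that $\varphi$ has a zero of order $k$ at $c\notin D$, so that $x_c=k$. If $k=1$, the equation of $Y$ at $c$ is $v^2=a(c)$. If $k\ge2$, the last wall is $k-1$. Taking $a=0$ and $v=tz^{k-1}$, the curve of Proposition \ref{wobbly} has local Higgs field
$$z^ke-tz^{k-1}H-t^2z^{k-2}f.$$
Suppose instead that $\varphi$ has a simple zero at $c\in D$. If $u_c\ne1$, then $x_c=1-\alpha_c\in\Sigma$. If $u_c=1$, then $x_c=1+\alpha_c$ and the last wall is $1$. The resulting curve keeps $(E,\varphi)$ fixed and moves the flag $Q_c$.
\end{example}

\end{document}
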